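\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cF{\mathcal{F}}
\newcommand\e{\mathbf{e}}
\newcommand\grp[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Fast Uniform Mixing on Cayley Graphs\\ for Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil and Zhan showed that, for $q=3,4$ and $k\ge3$, some Cayley graph over a power of $\Z_q$ admits uniform mixing at time $2\pi/q^k$. We prove this for every $q\ge2$. Our graphs exist over $\Z_q^d$ for all even $d\ge 2k+O_q(1)$, and this bound is best possible up to the additive constant. For primes $p\ge5$, we determine all pairs $(d,k)$ for which an integral Cayley graph over $\Z_p^d$ admits uniform mixing at time $2\pi/p^k$.

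We also find Cayley graphs with irrational eigenvalues that admit uniform mixing, and characterize uniform mixing at time $2\pi/9$ over $\Z_3^d$ for every valency.

\vspace{.1in}
\par\noindent{\em Keywords}: quantum walk, uniform mixing, Cayley graph, bent function
\end{abstract}

\section{Introduction}

Let $X$ be a simple graph on $n$ vertices with adjacency matrix $A$. Its continuous-time quantum walk has transition matrix
\[U(t)=\exp(itA),\]
and $X$ admits \textsl{uniform mixing} at time $t$ if each entry of $U(t)$ has absolute value $n^{-1/2}$.

Most known examples are Cayley graphs over $\Z_q^d$ with $q\le4$. Chan \cite{Chan} found graphs over $\Z_2^d$ that mix arbitrarily early. Godsil and Zhan \cite{GZ} obtained the times $2\pi/q^k$ for $q=3,4$ and all $k\ge3$, with $d=2k+O(1)$ when $q=3$ and with $d$ exponential in $k$ when $q=4$. Later, Cao, Wan and Feng \cite{CWF} used Boolean bent functions to reach time $\pi/2^m$ over $\Z_2^{2m}$. For certain other even $q$, including the powers of two, examples with mixing time of order $n^{-1/2}$ can be extracted from the work of Godsil, Mullin and Roy \cite{GMR} on strongly regular graphs, by using reversible Hadamard difference sets \cite{DJ}. The recent constructions in \cite{Levine,Sin} are for oriented or signed graphs.

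For odd $q\ge5$, the results we know of are all negative. They exclude the graphs in Hamming schemes \cite{Chan}, the cycles of prime length \cite{GMR} and the cycle $C_9$ \cite{GPY}. A conjecture attributed to Mullin (see \cite{Mullin}) asserts that no Cayley graph over $\Z_q^d$ admits uniform mixing when $q\ge5$.

In this paper, we show that the conjecture fails for every $q\ge5$, and that every modulus allows the fastest possible order of mixing time. Call a graph \textsl{integral} if its eigenvalues are integers. Our results are as follows.
\begin{enumerate}[(a)]
\item For each $q\ge2$ there is a constant $d_q$ such that, for all $k\ge3$ and all even $d\ge2k+d_q$, some integral Cayley graph over $\Z_q^d$ admits uniform mixing at time $2\pi/q^k$ (Theorem \ref{main}). If $q$ is a prime power, we may take $d=2k$ (Theorem \ref{primepower}). No graph on $q^d$ vertices mixes at this time if $d<2k-5$ (Corollary \ref{order}).
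\item For a prime $p\ge5$, some integral Cayley graph over $\Z_p^d$ admits uniform mixing at time $2\pi/p^k$ if and only if $k\ge2$, $d$ is even and $d\ge2k$ (Theorem \ref{classification}).
\item For every $q\notin\{2,3,4,6\}$, there are non-integral Cayley graphs over powers of $\Z_q$ that admit uniform mixing (Corollary \ref{nonintegral}).
\item A quotient $H(n,3)/\Gamma$ of a ternary Hamming graph admits uniform mixing at time $2\pi/9$ if and only if $\Gamma\cap\Gamma^\perp=0$ (Theorem \ref{ternary}). The case $\dim\Gamma\le2$ is treated in \cite{GZ}.
\end{enumerate}
Of the questions that close \cite{GZ}, these results settle the third, the first for $q=3$, and the fifth, for even $d$, up to a factor depending only on $q$.

\section{Bent Functions}

Fix $q\ge2$. We write $\e(x)=\exp(2\pi ix)$, and $[z]$ for the representative of $z\in\Z_q$ in $\{0,\ldots,q-1\}$. Let $G\cong\Z_q^d$, with $d\ge1$, carry a non-degenerate symmetric bilinear form $\grp{\cdot,\cdot}$. Direct sums always carry the orthogonal sum of the forms. The \textsl{transform} of a function $F$ on $G$ is
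\[\widehat F(x)=\sum_{g\in G}F(g)\,\e(\grp{x,g}/q).\]
Transforming twice gives $|G|F(-g)$. We identify a set with its characteristic function.

A function is \textsl{invariant} if $F(\lambda g)=F(g)$ for all units $\lambda$ of $\Z_q$. For integer-valued $F$, the automorphism $\e(1/q)\mapsto\e(\lambda/q)$ sends $\widehat F(x)$ to $\widehat F(\lambda x)$, which is the transform of $F(\lambda^{-1}g)$. Hence $\widehat F$ is integer-valued if and only if $F$ is invariant, and then $\widehat F$ is invariant too.

We say $F$ is \textsl{bent} if $|F|=1$ and $|\widehat F|=|G|^{1/2}$ everywhere. This does not depend on the form. Complex conjugates of bent functions are bent, and so are products of bent functions in separate variables.

Let $C$ be an inverse-closed subset of $G\setminus\{0\}$. The Cayley graph $X(G,C)$ joins two elements when their difference lies in $C$. Its eigenvalues are the numbers $\widehat C(x)$, so it is integral exactly when $C$ is invariant. Since the characters are eigenvectors,
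\[U(t)_{0,g}=\frac1{|G|}\sum_{x\in G}\exp\bigl(it\widehat C(x)\bigr)\,\e(\grp{x,g}/q).\]
This gives a standard criterion.

\begin{lemma}\label{criterion}
The graph $X(G,C)$ admits uniform mixing at time $2\pi/N$ if and only if $\e(\widehat C/N)$ is bent.\qed
\end{lemma}

We also need the Maiorana--McFarland construction; see \cite{KSW}.

\begin{lemma}\label{MM}
If $\sigma$ is a permutation of $G$ and $h$ is a function on $G$ with $|h|=1$, then $\e(\grp{x,\sigma(y)}/q)\,h(y)$ is bent on $G\oplus G$.
\end{lemma}
\begin{proof}
In the transform at $(u,v)$, the sum over $x$ vanishes unless $\sigma(y)=-u$. The one remaining $y$ contributes a term of absolute value $|G|$.
\end{proof}

\section{Quotients of Ternary Hamming Graphs}

Let $X=X(\Z_3^d,C)$ be connected with valency $2n$. Form a $d\times n$ matrix $Q$ by taking one column from each pair $\pm c$ in $C$, and let $\Gamma=\ker Q$. Then $X$ is the graph $H(n,3)/\Gamma$ of \cite{GZ}. In the next theorem, the equivalence of (ii) and (iii) is Massey's criterion for codes with complementary duals \cite{Massey}.

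\begin{theorem}\label{ternary}
The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ admits uniform mixing at time $2\pi/9$.
\item $QQ^T$ is invertible over $\Z_3$.
\item $\Gamma\cap\Gamma^\perp=0$.
\item $\bigl|\sum_{a\in\Gamma}\e(\wt(a)/3)\bigr|^2=|\Gamma|$, where $\wt$ is the Hamming weight.
\end{enumerate}
\end{theorem}
\begin{proof}
For a symmetric $r\times r$ matrix $B$ over $\Z_3$, expanding the square over pairs $(x+h,x)$ gives
\begin{equation}\label{gauss}
\Bigl|\sum_x\e\bigl((x^TBx+g^Tx)/3\bigr)\Bigr|^2=3^r\sum_{h\in\ker B}\e(g^Th/3).
\end{equation}
We have $\widehat C(x)=2n-3\wt(Q^Tx)$ and $\wt(a)\equiv a^Ta\pmod3$. So $\e(\widehat C/9)$ is a constant multiple of $\e(-x^TQQ^Tx/3)$, which by (\ref{gauss}) is bent if and only if (ii) holds. Since $Q$ has rank $d$, the map $Q^T$ is a bijection from $\ker QQ^T$ to $\Gamma\cap\Gamma^\perp$. Finally, apply (\ref{gauss}) with $g=0$ to the Gram matrix of a basis of $\Gamma$. This shows that the left side of (iv) is $|\Gamma|\,|\Gamma\cap\Gamma^\perp|$.
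\end{proof}

Thus the weight distribution of $\Gamma$ alone decides the matter. For $\Gamma$ with basis $\{a,b\}$, condition (iii) reads $\wt(a)\wt(b)\not\equiv(a^Tb)^2\pmod 3$, which is the two-generator theorem of \cite{GZ}.

\section{Balanced Functions on Rings}

By the Chinese remainder theorem, there is a monic polynomial $h$ of degree $m$ over $\Z_q$ that is irreducible modulo each prime $p$ dividing $q$. Put
\[R=R_m=\Z_q[\xi]/(h(\xi)).\]
Additively $R\cong\Z_q^m$, and $R_1=\Z_q$. Each $R/pR$ is a field of order $p^m$, and the group of units $R^*$ consists of the elements lying in no $pR$.

Let $\ell(z)$ be the coefficient of $\xi^{m-1}$ in $z$, and let $\psi(z)=\e(\ell(z)/q)$. The form $\ell(xu)$ is non-degenerate, since its Gram matrix on $1,\xi,\ldots,\xi^{m-1}$ has ones on the antidiagonal and zeros above it. On $R^2$ we use the form
\[\grp{(x,y),(u,v)}=\ell(xu-yv).\]

A function on a free $\Z_q$-module $V$ is \textsl{balanced} if, for each prime $p$ dividing $q$, it sums to zero on every coset of $(q/p)V$. If $a\in pR$, then $\psi(az)$ is constant on the cosets of $(q/p)R$, and so is orthogonal to all balanced functions. Therefore a balanced function on $R$ has an expansion
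\begin{equation}\label{expansion}
\Phi(z)=\sum_{a\in R^*}c_a\psi(az).
\end{equation}

Choose a representative $r$ of each orbit of $R^*$ on $R$, with $1$ representing the units. For $s$ coprime to $|R^*|$, define
\[\sigma_s(ar)=a^{-s}r\qquad(a\in R^*).\]
This is well defined because the stabilizer of $r$ is a subgroup. It is a permutation of $R$, with inverse $\sigma_{s'}$ where $ss'\equiv1\pmod{|R^*|}$, and
\[\sigma_s(ay)=a^{-s}\sigma_s(y)\qquad(a\in R^*,\ y\in R).\]
We abbreviate $\sigma_1(y)$ to $y^\dagger$. Note that $xy^\dagger$ is an invariant function of $(x,y)$. Maps of this kind were used to construct partial difference sets and bent functions by Leung and Ma \cite{LM} and by Hou \cite{Hou}, and the next lemma follows their approach.

\begin{lemma}\label{duality}
Suppose $\Phi$ has the form (\ref{expansion}), and let $\Phi^{(s)}(z)=\sum_ac_a\psi(a^sz)$. Then the transform of $(u,v)\mapsto\Phi(\sigma_s^{-1}(u)v)$ is
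\[(x,y)\mapsto|R|\,\Phi^{(s)}(x\sigma_s(y)).\]
In particular, the transform of $\Phi(u^\dagger v)$ is $|R|\Phi(xy^\dagger)$, and the transform of $\Phi(xy^\dagger)$ is $|R|\Phi(u^\dagger v)$.
\end{lemma}
\begin{proof}
For a unit $a$, consider
\[\sum_{u}\sum_v\psi\bigl(a\sigma_s^{-1}(u)v+xu-yv\bigr).\]
The inner sum vanishes unless $u=\sigma_s(a^{-1}y)=a^s\sigma_s(y)$, so the total is $|R|\psi(a^sx\sigma_s(y))$. Now use linearity. The last claim follows on transforming twice.
\end{proof}

\section{Prescribing Eigenvalues}

Any invariant bent function gives a weighted Cayley graph with uniform mixing, so our task is to remove the weights. At time $2\pi/q^j$, integer eigenvalues matter only modulo $q^j$. We first show that, to this precision, an integer weight can be replaced by a set. The sets are partial spreads, as in Dillon's thesis \cite{Dillon}.

\begin{lemma}\label{scalar}
Let $j\ge1$, and let $V$ be a free $\Z_q$-module of rank at least $2\lceil j\log_2q\rceil$. For each integer $n$, there is an invariant set $D_n\subseteq V\setminus\{0\}$ such that $\widehat{D_n}(x)\equiv n\pmod{q^j}$ for all $x$.
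\end{lemma}
\begin{proof}
Put $r=\lceil j\log_2q\rceil$ and embed $R_r^2$ in $V$. For each of the $2^r\ge q^j$ elements $\tau\in R_r$ with coefficients in $\{0,1\}$, let
\[H_\tau=\{(u,\tau u):u\in R_r\}.\]
Distinct choices of $\tau$ differ by a unit, so these subgroups meet pairwise in $\{0\}$. A character of $V$ sums to $0$ or $q^r$ on $H_\tau$. Since $r\ge j$, it sums to $-1$ modulo $q^j$ on $H_\tau\setminus\{0\}$. Take the union of $n'$ of the sets $H_\tau\setminus\{0\}$, where $0\le n'<q^j$ and $n'\equiv-n\pmod{q^j}$.
\end{proof}

The walk must also mix on the coordinates that hold these sets. To arrange this we use three summands, each of which holds the sets for the one before.

\begin{lemma}\label{prescribe}
Let $K=K_1\oplus K_2\oplus K_3$, where each $K_\nu$ has rank at least $2\lceil j\log_2q\rceil$ and is a direct sum of free modules of rank at most $b$, called blocks. Suppose $\phi:K\to\Z$ is a sum of invariant integer-valued functions, each depending on one block only. Then there is an invariant set $C\subseteq K\setminus\{0\}$ with
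\[\widehat C\equiv q^b\phi\pmod{q^j}.\]
\end{lemma}
\begin{proof}
Let $f$ be one of the summands of $\phi$, viewed as a function on a block $B$ of rank $b'$. The function $q^{b-b'}\widehat f$ on $B$ is invariant and integer-valued. Extended by zero, it has transform $q^bf(x_B)$, where $x_B$ is the component of $x$ in $B$. Adding these functions, we get invariant functions $w_\nu:K_\nu\to\Z$ with
\[\widehat{w_1}(x_1)+\widehat{w_2}(x_2)+\widehat{w_3}(x_3)=q^b\phi(x_1,x_2,x_3).\]
Read subscripts modulo three. Let $D^{\nu}_n\subseteq K_\nu$ be the sets from Lemma \ref{scalar}, and define
\[C_\nu=\bigl\{g+h:\ g\in K_\nu,\ h\in D^{\nu+1}_{w_\nu(g)}\bigr\}.\]
This set is invariant, and
\[\widehat{C_\nu}(x)=\sum_{g\in K_\nu}\e(\grp{x_\nu,g}/q)\,\widehat{D^{\nu+1}_{w_\nu(g)}}(x_{\nu+1})\equiv\widehat{w_\nu}(x_\nu)\pmod{q^j}.\]
The congruence holds among algebraic integers, and hence in $\Z$, since both sides lie in $\Z$.

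Each element of $C_\nu$ has a non-zero component in $K_{\nu+1}$ and a zero component in $K_{\nu+2}$. So $C_1,C_2,C_3$ are pairwise disjoint and avoid $0$. Let $C$ be their union.
\end{proof}

\section{Uniform Mixing for Every Modulus}

We can now remove the restriction on $q$. The dimension will be reduced in the next two sections.

\begin{theorem}\label{every}
Let $q\ge2$ and $k\ge3$. For every even $d\ge6\lceil k\log_2q\rceil$, some integral Cayley graph over $\Z_q^d$ admits uniform mixing at time $2\pi/q^k$.
\end{theorem}
\begin{proof}
Split $\Z_q^d$ into $d/2$ blocks $R_1^2$, with coordinates $(x_\mu,y_\mu)$, and group them into three summands of at least $\lceil k\log_2q\rceil$ blocks each. Apply Lemma \ref{prescribe} with $j=k$, $b=2$ and
\[\phi=q^{k-3}\sum_\mu[x_\mu y_\mu^\dagger].\]
The resulting set $C$ satisfies
\begin{equation}\label{phase}
\e(\widehat C/q^k)=\e\Bigl(\sum_\mu x_\mu y_\mu^\dagger/q\Bigr),
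\end{equation}
which is bent by Lemma \ref{MM}.
\end{proof}

If $q\in\{2,3,4,6\}$, the only units of $\Z_q$ are $\pm1$, and all Cayley graphs over $\Z_q^d$ are integral. For no other modulus does uniform mixing force integrality.

\begin{corollary}\label{nonintegral}
Let $q,k,d$ be as in Theorem \ref{every}, with $q\notin\{2,3,4,6\}$. Then some Cayley graph over $\Z_q^d$ has an irrational eigenvalue and admits uniform mixing at time $2\pi/q^k$.
\end{corollary}
\begin{proof}
Take $C$ as above, and let $g$ be the element for which $\grp{\cdot,g}$ is the coordinate $y_1$. Remove $\pm g$ from $C$ if they belong to it, and add them otherwise. This changes $\widehat C$ by $\pm2\cos(2\pi y_1/q)$, which is irrational at $y_1=1$. It multiplies (\ref{phase}) by a function of $y_1$ of absolute value one, so Lemma \ref{MM} still applies.
\end{proof}

\section{Faster Mixing for Every Modulus}

In this section we bring the dimension down to $2k+O_q(1)$. The plan is to use Lemma \ref{prescribe} only with a bounded $j$, and to gain the remaining powers of $q$ from Lemma \ref{duality}. For this we need a function $\Theta$ such that both $\Theta$ and $\e(\Theta)$ are balanced. We build it with a known fact about tiling large boxes (compare \cite{KS}), whose proof we include.

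\begin{lemma}\label{tiling}
Let $n_0,\ldots,n_r$ be pairwise coprime positive integers. Every $r$-dimensional box with sufficiently long integer sides can be tiled by cubes with sides in $\{n_0,\ldots,n_r\}$.
\end{lemma}
\begin{proof}
We use induction, the case $r=0$ being trivial. The products $P_\mu=\prod_{\nu\ne\mu}n_\nu$ have greatest common divisor one, so a large box can be cut into slabs with heights among the $P_\mu$. Tile the base of a slab of height $P_\mu$ using the sides $n_\nu$ with $\nu\ne\mu$, and stack cubes on each tile.
\end{proof}

Let $K$ be any direct sum of blocks $R_2^2$ and $R_3^2$, with coordinates $(x_\mu,y_\mu)$. Define integer-valued functions on $K$ by
\[f_1=\sum_\mu[\ell(x_\mu y_\mu^\dagger)],\qquad f_2=\sum_\mu[\ell(\xi x_\mu y_\mu^\dagger)],\qquad f_3=-f_1-f_2,\]
and put
\[\cF=\{\pm f_\nu/q+\gamma:\ \nu\in\{1,2,3\},\ \gamma\in q^{-2}\Z\}.\]
The elements $1$, $\xi$ and $1+\xi$ are units in both $R_2$ and $R_3$. By Lemma \ref{MM}, $\e(\Theta)$ is therefore bent on $K$ for every $\Theta\in\cF$.

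\begin{lemma}\label{family}
There is a positive integer $c$, depending only on $q$, with the following property. For every $K$ as above, there are functions $\Theta_z\in\cF$, indexed by $z\in\Z_q^c$, such that for each $\kappa\in K$ both
\[z\mapsto\Theta_z(\kappa)\qquad\text{and}\qquad z\mapsto\e(\Theta_z(\kappa))\]
are balanced.
\end{lemma}
\begin{proof}
Call a list of members $\Theta$ of $\cF$ \textsl{null} if $\sum\Theta=0$ and $\sum\e(\Theta)=0$ identically. For a prime $p$ dividing $q$, the numbers
\[\gamma_a=\frac{2a-p+1}{2p}\qquad(0\le a<p)\]
lie in $q^{-2}\Z$ and satisfy $\sum\gamma_a=\sum\e(\gamma_a)=0$. So the functions $\pm f_1/q+\gamma_a$ form a null list of length $2p$, and the functions $f_\nu/q+\gamma_a$ form one of length $3p$. By concatenation, there is a null list of each length in the additive semigroup $L$ generated by all these numbers $2p$ and $3p$. Note that $L$ depends only on $q$.

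Suppose $q$ has $r$ prime divisors. The subgroups $(q/p)\Z_q^c$ have pairwise coprime orders $p^c$. Thus each coset of their sum can be identified with an $r$-dimensional box of cells, with sides $p^c$, whose axis-parallel lines are cosets of the subgroups $(q/p)\Z_q^c$.

We choose $c$ so that this box is tiled by cubes with sides in $L$. If $r=1$, take $c=2$, since $p^2\in L$. If $r\ge2$, the generators of $L$ have greatest common divisor one, so $L$ contains all large integers, and Lemma \ref{tiling} applies for large $c$.

For a cube of side $n$, take a null list indexed by $\Z_n$, and place its member with index $a_1+\cdots+a_r$ in the cell $(a_1,\ldots,a_r)$. Each axis-parallel line of the box is then a concatenation of null lists.
\end{proof}

\begin{theorem}\label{main}
For each $q\ge2$ there is an even integer $d_q$ such that, for all $k\ge3$ and all even $d\ge2k+d_q$, some integral Cayley graph over $\Z_q^d$ admits uniform mixing at time $2\pi/q^k$.
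\end{theorem}
\begin{proof}
Take $c$ from Lemma \ref{family}, and put
\[j=c+8,\qquad d_q=6\lceil j\log_2q\rceil.\]
Theorem \ref{every} covers $k\le j$. Assume $k>j$, and let $m=k-8$ and $R=R_m$. Since $d-2m$ is even and exceeds $d_q$, we can write
\[\Z_q^d\cong R^2\oplus K,\qquad K=K_1\oplus K_2\oplus K_3,\]
where each $K_\nu$ has rank at least $d_q/3$ and is a sum of blocks $R_2^2$ and $R_3^2$.

Let $\Theta_z$ be as in Lemma \ref{family}. Applying Lemma \ref{prescribe} with $b=6$ and $\phi=q^2\Theta_z$, we get invariant sets $C_z\subseteq K\setminus\{0\}$ with
\begin{equation}\label{fibres}
\widehat{C_z}\equiv q^8\Theta_z\pmod{q^{c+8}}\qquad(z\in\Z_q^c).
\end{equation}
Let $\eta:R\to\Z_q^c$ record the first $c$ coefficients. It maps $(q/p)R$ onto $(q/p)\Z_q^c$, so balanced functions on $\Z_q^c$ pull back to balanced functions on $R$. Define
\[P_z=\{(u,v)\in R^2:\eta(u^\dagger v)=z\},\qquad C=\bigcup_zP_z\times C_z.\]
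The union is disjoint, the sets $P_z$ and $C$ are invariant, and $0\notin C$.

For fixed $u$, the set of $v$ with $(u,v)\in P_z$ is either empty or a coset of a subgroup of $R$ whose index divides $q^c$. Hence the integers $\widehat{P_z}(x,y)$ are divisible by $q^{m-c}$. Since $(m-c)+(c+8)=k$, Equation (\ref{fibres}) yields
\[\widehat C(x,y,\kappa)=\sum_z\widehat{P_z}(x,y)\widehat{C_z}(\kappa)\equiv q^8\sum_z\widehat{P_z}(x,y)\Theta_z(\kappa)\pmod{q^k}.\]
The last sum is the transform of $(u,v)\mapsto\Theta_{\eta(u^\dagger v)}(\kappa)$. By Lemma \ref{duality} it equals $q^m\Theta_{\eta(xy^\dagger)}(\kappa)$. Therefore
\[\e\bigl(\widehat C(x,y,\kappa)/q^k\bigr)=\e\bigl(\Theta_{\eta(xy^\dagger)}(\kappa)\bigr).\]

It remains to see that this function is bent. Since $z\mapsto\e(\Theta_z(\kappa))$ is also balanced, Lemma \ref{duality} shows that transforming in $(x,y)$ gives
\[q^m\,\e\bigl(\Theta_{\eta(u^\dagger v)}(\kappa)\bigr).\]
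For each $(u,v)$ this is $q^m$ times a bent function of $\kappa$. So the full transform has constant absolute value $q^m|K|^{1/2}=q^{d/2}$.
\end{proof}

\section{Prime Power Moduli}

Throughout this section, $q$ is a power of a prime $p$. Here a direct construction removes the additive constant. It uses the permutations $\sigma_s$ with $s\ne1$.

\begin{lemma}\label{exponent}
Suppose $k\ge3$, or $k=2$ and $p$ is odd. There is a positive integer $s$, coprime to $p^k-1$, such that $s\equiv1\pmod{(p-1)q^k}$ and the map $z\mapsto z^s$ on $\F_{p^k}$ is not additive.
\end{lemma}
\begin{proof}
A bijective power map is additive only if it is a field automorphism. By the Chinese remainder theorem, it is thus enough to find a unit modulo $p^k-1$ that is $1$ modulo $p-1$ and is none of $1,p,\ldots,p^{k-1}$. For $k=2$, take $(p^2+1)/2$. For $k\ge3$, let $n=(p^k-1)/(p-1)$. With $\varphi$ denoting Euler's function, the number of units that are $1$ modulo $p-1$ is
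\[\varphi(p^k-1)/\varphi(p-1)\ge\varphi(n)>k,\]
since $1,p,\ldots,p^{k-1}$ and $n-1$ are distinct units modulo $n$.
\end{proof}

Fix such an $s$, and let $R=R_k$ and $S=(q/p)R$. Then $s$ is coprime to $|R^*|$, and $\lambda^s=\lambda$ for every unit $\lambda$ of $\Z_q$. For $a\in R^*$, we say a function $\Phi$ on $R$ has \textsl{type} $a$ if
\[\Phi(z+w)=\psi(aw)\Phi(z)\qquad(z\in R,\ w\in S).\]

\begin{lemma}\label{type}
\begin{enumerate}[(i)]
\item If $\Phi$ has type $a$, then it has the form (\ref{expansion}), and $\Phi^{(s)}(z)=\Phi(a^{s-1}z)$.
\item If $\Psi$ has some type and $|\Psi|=1$, then $\Psi(x\sigma_s(y))$ is bent on $R^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A character $\psi(bz)$ occurs in $\Phi$ only if it agrees with $\psi(az)$ on $S$, that is, only if $b\in a+pR$. Then $b/a$ lies in the group $1+pR$, whose order divides $s-1$. So $b^s=ba^{s-1}$, and (i) follows.

For (ii), write the type of $\Psi$ as $a^s$ with $a\in R^*$. Then $\Phi(z)=\Psi(a^{1-s}z)$ has type $a$, and $\Phi^{(s)}=\Psi$. By Lemma \ref{duality}, $|R|\Psi(x\sigma_s(y))$ is the transform of a function of absolute value one. Its own transform therefore has absolute value $|R|^2$.
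\end{proof}

Our connection set records whether a carry occurs when two residues modulo $p$ are added. The pairs with a carry form a triangle in $\F_p^2$, which Kiss and Somlai \cite{KiSo} showed to be equidistributed in all but three directions. Those three directions give the three terms below.

\begin{theorem}\label{primepower}
Let $q$ be a prime power. If $k\ge3$, or if $k=2$ and $q$ is odd, then some integral Cayley graph over $\Z_q^{2k}$ admits uniform mixing at time $2\pi/q^k$.
\end{theorem}
\begin{proof}
By Lemma \ref{exponent}, there are $a,b\in R$ such that, with $c=a+b$, the element $a^s+b^s-c^s$ is a unit. It would lie in $pR$ if one of $a,b,c$ did, so these are units as well.

Fix a transversal of $S$ in $R$ that contains $0$, and write $z=z'+z''$ with $z'$ in the transversal and $z''\in S$. Put
\[T_a(z)=\frac{[\ell(az'')]}q\in\Bigl\{0,\frac1p,\ldots,\frac{p-1}p\Bigr\},\qquad\rho=\frac{p-1}{2p}.\]
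The function $\mu\mapsto\mu/p-\rho$ has mean zero on $\{0,\ldots,p-1\}$. Expanding it in the characters of $\Z_p$, we see that $T_a-\rho$ is a linear combination of the functions
\[\e(\lambda T_a(z))=\psi(\lambda az'')\qquad(1\le\lambda<p).\]
These have types $\lambda a$, and $(\lambda a)^{s-1}=a^{s-1}$. By Lemma \ref{type}(i),
\[(T_a-\rho)^{(s)}(z)=T_a(a^{s-1}z)-\rho.\]
The same holds for $T_b$ and $T_c$, defined in the same way.

Since $c=a+b$, the function $T_a+T_b-T_c$ is the characteristic function of
\[\Delta=\{z\in R:T_a(z)+T_b(z)\ge1\}.\]
Let
\[C=\{(u,v)\in R^2:\sigma_s^{-1}(u)v\in\Delta\}.\]
This set avoids $0$ because $\Delta$ does. It is invariant because $\sigma_s^{-1}(\lambda u)=\lambda^{-1}\sigma_s^{-1}(u)$ for each unit $\lambda$ of $\Z_q$. Write $N=q^k$, and let $\delta$ be the characteristic function of $\{(0,0)\}$. Applying Lemma \ref{duality} to the three non-constant terms of
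\[\rho+(T_a-\rho)+(T_b-\rho)-(T_c-\rho)\]
gives
\[\widehat C(x,y)=\rho N^2\delta(x,y)+N\bigl(\Theta(x\sigma_s(y))-\rho\bigr),\]
where
\[\Theta(z)=T_a(a^{s-1}z)+T_b(b^{s-1}z)-T_c(c^{s-1}z).\]
As $\rho N$ is an integer,
\[\e(\widehat C(x,y)/N)=\e(-\rho)\,\e\bigl(\Theta(x\sigma_s(y))\bigr).\]
Finally, $\e(\Theta)$ has type $a^s+b^s-c^s$, so this function is bent by Lemma \ref{type}(ii).
\end{proof}

For an example, let $q=5$ and $k=2$, with $\F_{25}=\F_5(\xi)$ and $\xi^2=2$. We may take $s\equiv13\pmod{24}$, $a=1$ and $b=\xi$, for which $a^s+b^s-c^s=-2\xi$. Then
\[C=\{(u,v)\in\F_{25}^2:\ u^{11}v=\mu+\nu\xi\text{ with }0\le\mu,\nu\le4\text{ and }\mu+\nu\ge5\}\]
defines a $240$-regular graph on $625$ vertices with uniform mixing at time $2\pi/25$. Here $\e(\widehat C/25)$ is a constant multiple of $\psi(-2\xi xy^{11})$. By Lemma \ref{MM}, adding $\pm(0,1)$ to $C$ gives a non-integral graph that mixes at the same time.

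\section{Mixing Times}

We now show that the dimensions above cannot be lowered by much. The following bound holds for all graphs.

\begin{lemma}\label{lower}
If a graph on $n\ge2$ vertices admits uniform mixing at time $t$, then
\[t^2\ge\frac2{n+\sqrt n}>\frac1n.\]
\end{lemma}
\begin{proof}
The diagonal entries of $U(t)$ have absolute value $n^{-1/2}$. Summing over the eigenvalues $\theta$ with multiplicity,
\[\sqrt n\ge\sum_\theta\cos(t\theta)\ge n-\frac{t^2}2\tr(A^2)\ge n-\frac{t^2}2n(n-1).\]
Solving for $t^2$ gives the bound.
\end{proof}

\begin{corollary}\label{order}
If a graph on $q^d$ vertices admits uniform mixing at time $2\pi/q^k$, then $d\ge2k-5$. For even $d\ge d_q+6$, the least positive time $t$ at which some Cayley graph over $\Z_q^d$ admits uniform mixing satisfies
\[q^{-d/2}<t\le2\pi q^{d_q/2}\,q^{-d/2}.\]
\end{corollary}
\begin{proof}
For the first claim, Lemma \ref{lower} gives $q^{2k-d}<4\pi^2<2^6$. For the second, combine Lemma \ref{lower} with Theorem \ref{main} for $k=(d-d_q)/2$.
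\end{proof}

For integral graphs and prime moduli other than two and three, we can give the exact answer.

\begin{theorem}\label{classification}
Let $p\ge5$ be prime, and let $d,k\ge1$. Some integral Cayley graph over $\Z_p^d$ admits uniform mixing at time $2\pi/p^k$ if and only if $k\ge2$, $d$ is even and $d\ge2k$.
\end{theorem}
\begin{proof}
Suppose $X(\Z_p^d,C)$ is such a graph. The integers $\widehat C(x)-|C|$ are divisible by $1-\e(1/p)$, and hence by $p$. So $U(2\pi/p)$ is a scalar matrix, and $k\ge2$.

Let $\zeta=\e(1/p^k)$ and
\[\alpha=\sum_x\zeta^{\widehat C(x)-|C|}.\]
By Lemma \ref{criterion}, $\alpha\bar\alpha=p^d$. Since $\widehat C$ is invariant and the units of $\Z_p$ act freely on the non-zero vectors,
\[\alpha\equiv1\pmod{(p-1)\Z[\zeta]}.\]
Let $\gamma\in\Z[\zeta]$ be the quadratic Gauss sum, so that $\gamma^2=\pm p$. Only one prime ideal of $\Z[\zeta]$ lies over $p$, so $\alpha/\gamma^d$ is an algebraic integer. The Galois group is abelian, so all conjugates of $\alpha/\gamma^d$ have absolute value one. By Kronecker's theorem it is a root of unity, that is, $\alpha=\pm\zeta^\mu\gamma^d$ for some $\mu$.

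Assume $d$ is odd. An automorphism that negates $\gamma$ sends $\alpha$ to $-\zeta^\nu\alpha$ for some $\nu$. Both of these numbers are $1$ modulo $p-1$, so $(1+\zeta^\nu)/(p-1)$ is an algebraic integer. It is non-zero since $\zeta$ has odd order, and all its conjugates have absolute value at most $1/2$. This is impossible, so $d$ is even.

Now $n=p^d\ge25$, and Lemma \ref{lower} gives $t^2\ge5/(3n)$ for $t=2\pi/p^k$. If $d\le2k-2$, then $t^2\le4\pi^2/(25n)<5/(3n)$. Hence $d\ge2k$.

Conversely, let $k\ge2$. Theorem \ref{primepower} gives the case $d=2k$, so it suffices to pass from an example $X(G,C)$ of dimension $d\ge2k$ to one of dimension $d+2$. Embed $\F_{p^k}^2$ in $G$. For $0\le\mu<p$, let $D_\mu$ be the union of $\mu p^{k-2}$ of the disjoint sets $\{(u,\tau u):u\ne0\}$, where $\tau\in\F_{p^k}$. As in Lemma \ref{scalar},
\[\widehat{D_\mu}\equiv-\mu p^{k-2}\pmod{p^k}.\]
On $R_1^2=\Z_p^2$, let $w(u,v)=[u^\dagger v]$, and note that $w(0,0)=0$. The function $[z]-(p-1)/2$ is balanced, so Lemma \ref{duality} gives
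\[\widehat w(x,y)\equiv p[xy^\dagger]-\frac{p(p-1)}2\pmod{p^2}.\]
The set
\[C'=(C\times\{0\})\cup\bigcup_{g\in\Z_p^2\setminus\{0\}}D_{w(g)}\times\{g\}\]
is invariant and avoids $0$. For $\kappa\in G$, it satisfies
\[\widehat{C'}(\kappa,x,y)\equiv\widehat C(\kappa)-p^{k-2}\widehat w(x,y)\pmod{p^k}.\]
Thus $\e(\widehat{C'}/p^k)$ is a constant multiple of $\e(\widehat C(\kappa)/p^k)\,\e(-xy^\dagger/p)$, which is a product of bent functions in separate variables.
\end{proof}

\section{Open Problems}

We end with three questions that our methods do not settle.

\begin{enumerate}
\item Question: For which $q$ does uniform mixing occur over $\Z_q^d$ with $d$ odd?

All our constructions have even dimension. Theorem \ref{classification} excludes odd $d$ for primes $p\ge5$, but only for integral graphs and the times $2\pi/p^k$.

\item Question: Can $d_q$ in Theorem \ref{main} be chosen independently of $q$?

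Theorems \ref{primepower} and \ref{classification} point in this direction, while the constant in our proof grows with $q$.

\item Question: Is every mixing time of a Cayley graph over $\Z_q^d$ in $\pi\mathbb{Q}$?

This is the fourth question of \cite{GZ}. By Corollary \ref{nonintegral}, a proof cannot begin by showing that the graph is integral.
\end{enumerate}

\end{document}
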